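\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Probing the Scotogenic Model beyond the Kinematic Limit of a Muon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muon collider searches for the Scotogenic model with fermion dark matter $N_1$ rely on producing the new particles, and a 14 TeV machine has been proposed to cover the thermal region. We show that the model is visible far beyond this kinematic limit in lepton pair production. We derive a closed-form lower bound on the one-loop amplitude, valid for every $M_1\le M_{\eta^\pm}$ and every energy up to the $\eta^+\eta^-$ threshold. For three massive neutrinos, we prove that the heavier singlets cannot cancel the dark matter box in all flavors at once. With the couplings and luminosity of the earlier study, and likewise neglecting the heavier singlets and systematic errors, the $5\sigma$ dimuon reach at 14 TeV grows from $M_{\eta^\pm}=7.2$ TeV to 26 TeV for light $N_1$, and to 15 TeV for $M_1=M_{\eta^\pm}/2$. At 10 TeV, the whole part of the thermal region that lies beyond the pair threshold gives more than $6\sigma$. The thermal benchmarks with $M_{\eta^\pm}=2.6$ and $4.4$ TeV reach $5\sigma$ already at 3 TeV. The projections are at parton level.
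\end{abstract}

\section{Introduction}

Neutrino masses and dark matter both call for new particles. In the Scotogenic model \cite{Ma}, one set of particles accounts for both: three singlet fermions $N_i$ and an inert doublet $\eta$ generate the neutrino masses at one loop, and the lightest of them is stable. If the dark matter is $N_1$, its annihilation is $p$-wave suppressed and freeze-out needs large Yukawa couplings \cite{Kubo}. Lepton flavor violation (LFV) then favors $|y_{1e}|\ll|y_{1\mu}|\lesssim|y_{1\tau}|$ \cite{Toma,Vicente}, which makes a muon collider (MuC) a natural probe.

Liu, Han, Jin and Li \cite{Liu} found viable charged scalar masses up to about 6 TeV, and chose $\sqrt s=14$ TeV in order to produce them. For $y_{1\mu}=y_{1\tau}=2$ and $20~\text{ab}^{-1}$, their search for dileptons with missing energy ends at $M_{\eta^\pm}=7.2$ TeV. Their mono-photon search continues above 7 TeV only for $M_1\lesssim4$ TeV. Later MuC studies treat related portal models \cite{Jueid,Asadi}, long-lived scalars \cite{Mondal}, inert scalar production rates \cite{Boukidi} and multilepton signals \cite{Chun}. They also rely on producing the new particles.

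Virtual effects have no such threshold. The idea of testing leptophilic dark matter through four-lepton boxes is taken from Freitas and Westhoff \cite{FW}, who studied LEP and the ILC; see also Refs.~\cite{Cepedello,Biondini}. The low-energy limit of the Scotogenic loops is known \cite{Toma,Liao}, as is the MuC sensitivity to four-lepton contact terms \cite{Smasher,Glioti,Dutta}. Two obstacles, both pointed out in Ref.~\cite{FW}, prevent a direct use of these results here. The contact approximation fails when $\sqrt s$ is comparable to the masses. Moreover, further dark states can interfere destructively, and in the Scotogenic model such states are required by the neutrino data.

In this paper, we address both obstacles. Equation \eqref{eq:main} bounds the dark matter box from below at all energies where $\eta^+\eta^-$ production is closed. Equation \eqref{eq:nocancel} gives a flavor combination that $N_{2,3}$ cannot reduce. We use these bounds to extend the mass reach of Ref.~\cite{Liu} and to lower the energy needed for its thermal region. All new numbers follow from the displayed formulas, and no events are simulated.

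The paper is structured as follows. Section \ref{sec:model} introduces the model, and Section \ref{sec:loop} derives the two bounds. The relic density is imposed in Section \ref{sec:DM}. The dimuon, ditau and different-flavor signatures are studied in Section \ref{sec:MuC}, and Section \ref{sec:end} concludes.

\section{The Scotogenic Model}\label{sec:model}

The fields $N_i$ and $\eta$ are odd under an exact $Z_2$ symmetry, with
\begin{equation}
-\mathcal L\supset y_{i\alpha}\overline{N_i}\tilde\eta^\dagger L_\alpha+\tfrac12M_i\overline{N_i^c}N_i+\text{h.c.}
\end{equation}
We abbreviate $m=M_{\eta^\pm}$, $\xi_i=M_i^2/m^2$, $\xi=\xi_1\le1$ and $y_1^2=\sum_\alpha|y_{1\alpha}|^2$. The neutrino mass matrix is $m_\nu=y^T\Lambda y$, where $\Lambda$ is a diagonal matrix of loop factors \cite{Ma}. Its general solution is \cite{Casas}
\begin{equation}\label{eq:CI}
y=\Lambda^{-1/2}R\,\hat m_\nu^{1/2}U^\dagger_{\rm PMNS},\qquad R^TR=1,\qquad \hat m_\nu=\text{diag}(m_1,m_2,m_3).
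\end{equation}

If all three neutrinos are massive, $y$ is invertible. Let $n$ be the first column of $y^{-1}$, normalized to unit length. This lepton flavor couples to $N_1$ only:
\begin{equation}\label{eq:n}
\sum_\alpha y_{2\alpha}n_\alpha=\sum_\alpha y_{3\alpha}n_\alpha=0,\qquad \Big|\sum_\alpha y_{1\alpha}n_\alpha\Big|^2\equiv\omega y_1^2 .
\end{equation}
Inserting $y^{-1}=U_{\rm PMNS}\hat m_\nu^{-1/2}R^T\Lambda^{1/2}$, the loop factors drop out of $\omega$:
\begin{equation}\label{eq:omega}
\omega=\frac1{\big(\sum_k|R_{1k}|^2m_k\big)\big(\sum_k|R_{1k}|^2/m_k\big)}
\ \ge\ \frac{4m_{\min}m_{\max}}{(m_{\min}+m_{\max})^2}\,\frac1{\big(\sum_k|R_{1k}|^2\big)^2}.
\end{equation}
The last step is the Kantorovich inequality. For real $R$, as assumed in Ref.~\cite{Liu}, the last factor is one. Then $\omega>1/2$ whenever $m_{\min}\ge0.01$ eV.

\section{Lepton Pair Production}\label{sec:loop}

Consider $\mu^-(k_1)\mu^+(k_2)\to\ell_\alpha^-(k_3)\ell_\beta^+(k_4)$, neglecting the lepton masses and $M_Z$. Throughout, we work in the forward hemisphere and below the scalar pair threshold,
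\begin{equation}\label{eq:domain}
z\equiv-t/s=\sin^2(\theta/2)\le\tfrac12,\qquad \hat s\equiv s/m^2\le4 .
\end{equation}
The boxes involve left-handed fields only. With $J=[\bar v_2\gamma^\nu P_Lu_1][\bar u_3\gamma_\nu P_Lv_4]$ and $|J|=2|u|$, we write this amplitude as
\begin{equation}
\mathcal M_{\alpha\beta}=\frac Js\Big[a_L\delta_{\alpha\beta}\Big(1+\delta_{\alpha\mu}\frac st\Big)-A_{\alpha\beta}\Big],\qquad A=A^{\rm box}+A^{\rm vert}.
\end{equation}
Here $a_L=(g^2+g'^2)/4=0.138$. Its right-handed counterpart is $a_R=g'^2=0.128$.

\subsection{One-loop Amplitudes}

Assign Feynman parameters $x_{1,3}$ to the singlets and $x_{2,4}$ to the scalars, with $\int dx=1/6$ over the simplex. Define $p=x_1x_3$, $q=x_2x_4$ and
\begin{gather}
\Delta=x_1M_i^2+x_3M_j^2+(x_2+x_4)m^2,\qquad H=\Delta-pa-qb-i0,\notag\\
D_{ij}(a,b)=\int dx\,\frac{\Delta-qb}{H^2},\qquad E_{ij}(a,b)=\int dx\,\frac{M_iM_j}{H^2}.
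\end{gather}

There are four boxes. In the first, one singlet joins the two muons and the other joins the final leptons. After shifting the loop momentum to $l$, its numerator is
\begin{equation}
\tfrac14l^2J+p\,[\bar v_2\slashed k_3P_Lu_1][\bar u_3\slashed k_1P_Lv_4]=\big(\tfrac14l^2-\tfrac12pt\big)J .
\end{equation}
The $l$ integral gives $-J\int dx\,(H^{-1}+ptH^{-2})/32\pi^2=-JD_{ij}(t,s)/32\pi^2$. The second box follows by $s\leftrightarrow t$. The remaining two have Majorana mass insertions, and their numerators reduce to $M_iM_jJ/2$ by a Fierz identity. The sum is
\begin{align}\label{eq:box}
A^{\rm box}_{\alpha\beta}=\frac s{32\pi^2}\sum_{i,j}\Big\{&y^*_{i\alpha}y_{i\beta}|y_{j\mu}|^2D_{ij}(t,s)+y^*_{i\alpha}y_{j\beta}\,y_{i\mu}y^*_{j\mu}D_{ij}(s,t)\notag\\
&-y^*_{i\alpha}y_{j\beta}\,y^*_{i\mu}y_{j\mu}\big[E_{ij}(s,u)+E_{ij}(t,u)\big]\Big\}.
\end{align}
The dark matter term is $s|y_{1\mu}|^2y^*_{1\alpha}y_{1\beta}\,\mathcal B/32\pi^2$. Dropping the indices $i=j=1$,
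\begin{equation}\label{eq:B}
\mathcal B=\big[D(t,s)-E(t,u)\big]+\big[D(s,t)-E(s,u)\big].
\end{equation}
At zero momenta, $m^2\mathcal B=(1-\xi)\gamma(\xi)$, where
\begin{equation}
\gamma(\xi)=2\int_0^1\frac{X(1-X)^2\,dX}{(1-X+X\xi)^2}=\frac{1+4\xi-5\xi^2+2\xi(2+\xi)\ln\xi}{(1-\xi)^4}
\end{equation}
is decreasing and convex. This limit reproduces the $\ell_\alpha\to3\ell_\beta$ box of Ref.~\cite{Toma}, which checks the normalization and the relative sign of $D$ and $E$.

Since $\eta^-$ and $\ell_L^-$ have the same $\gamma$ and $Z$ couplings, the vertex corrections multiply the whole left-handed current:
\begin{gather}
A^{\rm vert}_{\alpha\beta}=-a_L\Big[\delta_{\alpha\beta}F_{\mu\mu}(s)+F_{\alpha\beta}(s)+\frac st\big(\delta_{\alpha\mu}F_{\mu\beta}(t)+\delta_{\beta\mu}F_{\alpha\mu}(t)\big)\Big],\label{eq:vert}\\
F_{\alpha\beta}=\sum_i\frac{y^*_{i\alpha}y_{i\beta}}{16\pi^2}\phi_i,\qquad
\phi_i(k^2)=-\int_0^1\!\zeta\,d\zeta\int_0^1\!dw\,\ln\Big[1-\frac{\zeta^2w(1-w)k^2}{\zeta m^2+(1-\zeta)M_i^2}\Big].\notag
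\end{gather}
The function $\phi_i$ is increasing and convex. It vanishes at the origin with slope $G_2(\xi_i)/6m^2$, where $G_2(\xi)=\int_0^1\zeta^3d\zeta/[\zeta+(1-\zeta)\xi]\le1/3$ is the non-dipole function of Ref.~\cite{Toma}. Its value at $4m^2$ is at most $1-\pi^2/16$, attained for $M_i=0$. Also, $-\int_0^1dw\ln[1-4cw(1-w)]\le2c$ for $0\le c\le1$, by convexity. These facts give
\begin{equation}\label{eq:phi}
0\le\frac st\phi_i(t)\le\frac{\hat s}{18},\qquad 0\le\phi_i(s)\le\frac{\hat s}{10},\qquad \phi_i(s)\le\frac{\hat s}2G_2(\xi_i).
\end{equation}
The $\eta$ loop in the gauge propagators changes $A$ by less than $10^{-4}$ and is omitted.

\subsection{Lower Bound on the Dark Matter Box}

For every $0<\xi\le1$, and everywhere in the domain \eqref{eq:domain}, we will show that
\begin{equation}\label{eq:main}
\boxed{\,m^2\re\mathcal B\ \ge\ L(\xi,\hat s,z)\equiv L_1+\max\big\{L_2-\tfrac43\mathcal E,\ -\tfrac18\mathcal E\big\}\,}
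\end{equation}
with
\begin{align}
L_1&=\frac{1-\xi}2\,\gamma\Big(\xi+\frac{z\hat s}6\Big)+\frac{\hat s\,[\kappa+2\xi+6\xi(1-z)]}{360\kappa^3},&\kappa&=\frac{2+\xi}3+\frac{\hat s}{21},\notag\\
L_2&=\frac{(1-\xi)\gamma(\xi)}{2(1+z\hat s/6)^2}+\frac{\hat s\xi(1-2z)}{60\kappa^3},\\
\mathcal E&=\frac{\hat s\beta^3}6\,\frac{1-\xi^2+\xi\hat s(\frac12-z)}{(1+\xi)^4},&\beta^2&=\max\{0,1-4\xi/\hat s\}.\notag
\end{align}
The bound becomes exact as $\hat s\to0$. The term $\mathcal E$ appears only when the $N_1N_1$ cut is open.

To derive it, set $m=1$ and $\Sigma=1+\xi$. Write $x_1=Xv$, $x_3=X(1-v)$, $x_2=(1-X)w$ and $X=1/(1+r)$, and let $\langle\cdot\rangle$ be the average over $v,w\in[0,1]$. Then
\begin{gather}\label{eq:rform}
D=\Big\langle\int_0^\infty\frac{r(\xi+\Sigma r+Cr^2)}{(1+r)^2Q^2}dr\Big\rangle,\qquad E=\Big\langle\int_0^\infty\frac{\xi r}{Q^2}dr\Big\rangle,\\
Q=\Sigma r+Cr^2-\epsilon-i0,\qquad C=1-w(1-w)b,\qquad\epsilon=v(1-v)a-\xi .\notag
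\end{gather}
We use Jensen's inequality with the following moments. The weight $q\,dx$ has total $1/120$, and the means of $(\Delta,p,q)$ are $(\frac{2+\xi}3,\frac1{42},\frac2{21})$. The weight $qX\,dx$ has total $1/360$, and the means of $(\Delta,p)$ are $(\frac{4+3\xi}7,\frac1{28})$. We also use the midpoint inequality $c^{-2}-(c+d)^{-2}\ge2d(c+d/2)^{-3}$ for $c>0$, $d\ge0$.

\paragraph{First bracket of Equation \eqref{eq:B}.}
This bracket is real. Adding the total derivative $\partial_r\{r^2/[2(1+r)^2Q]\}$ to the integrand of $D$ gives
\begin{equation}
D(a,b)=\int dx\,X\Big[\frac1H+\frac{\Delta+\xi}{2H^2}\Big].
\end{equation}
Hence $D(t,b)$ is convex in $b$ for $b\le4$. With $H_0=\Delta+p|t|$ and $\Delta\ge\xi$, we obtain
\begin{align}
D(t,0)-E(t,0)&=(1-\xi)\int dx\,\frac{1-X}{H_0^2}\ge\frac{1-\xi}2\gamma\Big(\xi+\frac{|t|}6\Big),\notag\\
D(t,s)-D(t,0)&\ge\hat s\int dx\,qX\Big[\frac1{H_0^2}+\frac{2\xi}{H_0^3}\Big]\ge\frac{\hat s(\kappa+2\xi)}{360\kappa^3},\\
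E(t,0)-E(t,u)&\ge\int dx\,\frac{2\xi q|u|}{(H_0+q|u|/2)^3}\ge\frac{\hat s\xi(1-z)}{60\kappa^3}.\notag
\end{align}
The first line uses $p\le Xv(1-v)$ and $\langle v(1-v)\rangle=1/6$. The three lines add up to $L_1$.

\paragraph{Second bracket of Equation \eqref{eq:B}.}
Here $a=s$, so $-\xi\le\epsilon\le1$. Let $C_t\le C_u$ be the values of $C$ at $b=t,u$, with $1\le C_t\le3/2$. Equation \eqref{eq:rform} gives
\begin{equation}\label{eq:split}
D(s,t)-E(s,u)=\Big\langle\int_0^\infty\!dr\Big[\frac{(C_t-1)r^3}{(1+r)^2Q^2}+\frac{(1-\xi)r^2}{(1+r)Q^2}\Big]\Big\rangle+E(s,t)-E(s,u).
\end{equation}

The $r^3$ term has a non-negative real part and can be dropped. This is clear for $\epsilon\le0$. For $\epsilon>0$, factorize $Q=C_t(r-r_0)(r+r_1)$, with $0<r_0<0.62$ and $r_1=r_0+\Sigma/C_t>2r_0$. A Feynman parameter writes $(1+r)^{-2}(r+r_1)^{-2}$ as an average of $(r+\lambda)^{-4}$, with $\lambda$ between $1$ and $r_1$. For $e=r_0/\lambda<0.62$,
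\begin{equation}
\re\int_0^\infty\frac{r^3\,dr}{(r+\lambda)^4(r-r_0-i0)^2}=\frac{1+9e-9e^2-17e^3-6e^2(3-e)\ln e}{6\lambda^2(1+e)^5}.
\end{equation}
Since $-\ln e\ge1-e$, the numerator exceeds $1+9e+9e^2-41e^3$, which is positive in this range.

In the remaining terms, substitute $\rho=\Sigma r+Cr^2$ and $S=\sqrt{\Sigma^2+4C\rho}$, so that $r=2\rho/(S+\Sigma)$ and $dr=d\rho/S$. Writing the difference of the $E$'s as an integral over $C$, these terms become $\langle I(\epsilon)\rangle$, where
\begin{gather}
I(\epsilon)=\int_0^\infty\frac{\rho^2f(\rho)\,d\rho}{(\rho-\epsilon-i0)^2},\\
f=\frac{8C(1-\xi)}{S(S+\Sigma)^2(S+2C-\Sigma)}\bigg|_{C=C_t}+4\xi\int_{C_t}^{C_u}\!dC\,\Big[\frac1{S^3(S+\Sigma)}+\frac1{S^2(S+\Sigma)^2}\Big].\notag
\end{gather}
Each term of $f$ is a product of four factors $1/(S+c)$ with $c\ge0$. A pair of such factors is either $1/S^2$ or
\begin{equation}
\frac1{(S+c)(S+d)}=\frac2\pi\int_0^\infty\frac{(c+d)\chi^2}{(\chi^2+c^2)(\chi^2+d^2)}\,\frac{d\chi}{S^2+\chi^2}.
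\end{equation}
As $S^2$ is linear in $\rho$, joining the two pairs with a Feynman parameter gives $f=\int d\nu(\lambda)(\rho+\lambda)^{-2}$, with a positive measure $\nu$ on $\lambda>0$. Therefore
\begin{equation}
\re I(\epsilon)=\int\frac{d\nu}\lambda\,K\Big(\frac\epsilon\lambda\Big),\qquad K(e)=\frac{1-e^2-2e\ln|e|}{(1+e)^3}.
\end{equation}
For $e>0$, the kernel obeys $K\ge1-\frac43e$ and $K\ge-\frac18e$. Indeed, $\ln e\le e-1$ and $\ln e\le e/2-0.3$ give, respectively,
\begin{align}
(1+e)^3\big(K-1+\tfrac43e\big)&\ge\tfrac13e(1-3e)^2+\tfrac43e^4,\notag\\
8(1+e)^3\big(K+\tfrac18e\big)&\ge(8+e^4)+(5.8e+3e^3)-13e^2\ge(5.6+8.3-13)e^2 .
\end{align}
For $-\xi\le\epsilon\le0$, the function $I$ is positive and increasing. With $\epsilon_+=\max(\epsilon,0)$ and $\int d\nu/\lambda^2=f(0)$, it follows for all $\epsilon\ge-\xi$ that
\begin{equation}
\re I(\epsilon)\ge I(-\xi)-\tfrac43\epsilon_+f(0),\qquad \re I(\epsilon)\ge-\tfrac18\epsilon_+f(0).
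\end{equation}

It remains to take the averages. We have $\langle\epsilon_+\rangle=\hat s\beta^3/6$ and $f(0)=(1-\xi)/\Sigma^3+3\xi(C_u-C_t)/\Sigma^4$, so $\langle\epsilon_+f(0)\rangle=\mathcal E$. Finally,
\begin{equation}
\langle I(-\xi)\rangle=(1-\xi)\int dx\,\frac{1-X}{(\Delta+q|t|)^2}+E(0,t)-E(0,u)\ge L_2 .
\end{equation}
Here we used $q\le\Delta w(1-w)$ in the first term and the midpoint inequality in the difference, each followed by Jensen's inequality. This proves Equation \eqref{eq:main}.

\subsection{Heavier Singlets}

The $E_{ij}$ terms involving $N_{2,3}$ can cancel the dark matter box in a given entry $A_{\alpha\beta}$. However, contracting Equation \eqref{eq:box} with the flavor vector of Equation \eqref{eq:n} removes all of these terms:
\begin{equation}\label{eq:proj}
n^\dagger A^{\rm box}n=\frac{s\,\omega y_1^2}{32\pi^2}\Big[|y_{1\mu}|^2\mathcal B+\sum_{j=2,3}|y_{j\mu}|^2D_{1j}(t,s)\Big].
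\end{equation}
The integrand of $D_{1j}(t,s)$ is $Y/(Y+p|t|)^2$, with $Y=\Delta-qs\ge0$ for $s\le4m^2$. The heavier singlets thus only increase this combination, whatever their masses, couplings and phases.

Their vertex corrections have the opposite sign, but are smaller when $M_{2,3}\ge m$, which is the spectrum favored in Ref.~\cite{Liu}. To see this, note that $x_3m^2\le Y\le\bar Y\equiv(1-x_3)m^2+x_3M_j^2$. Since $|t|\le2m^2$, we have $p|t|\le2Y$ and $p|t|\le m^2/2$. Hence $(Y+p|t|)^2/Y\le Y+4p|t|\le3\bar Y$, and
\begin{equation}
sD_{1j}(t,s)\ge\frac s3\int\frac{dx}{\bar Y}\ge\frac{\hat s}6G_2(\xi_j)\ge\frac13\phi_j(s).
\end{equation}
In $n^\dagger A^{\rm vert}n$, the singlet $N_j$ appears only through $-a_L|y_{j\mu}|^2\phi_j(s)/16\pi^2$. Its box therefore dominates if $\omega y_1^2\ge6a_L=0.83$. Bounding the $N_1$ vertex terms with Equation \eqref{eq:phi}, we conclude that for $M_{2,3}\ge m$ and $\omega y_1^2\ge1$,
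\begin{equation}\label{eq:nocancel}
\boxed{\,\re n^\dagger An\ \ge\ A_{\min}\equiv\frac{\hat s}{32\pi^2}\Big[\omega y_1^2|y_{1\mu}|^2L-\frac{a_L}5\big(|y_{1\mu}|+\sqrt\omega\,y_1\big)^2\Big]\,}
\end{equation}
By Equation \eqref{eq:omega}, the right-hand side is fixed by $m$, the parameters of $N_1$ and the light neutrino masses.

\section{Dark Matter}\label{sec:DM}

As in Ref.~\cite{Liu}, we assume freeze-out through $N_1N_1\to\ell^+\ell^-,\nu\bar\nu$, with degenerate inert scalars and no coannihilation. The cross-section is \cite{Kubo,Chun}
\begin{equation}
\sigma v_r=\frac{y_1^4\,h(\xi)}{24\pi m^2}v_r^2,\qquad h(\xi)=\frac{\xi(1+\xi^2)}{(1+\xi)^4}\le\frac18 .
\end{equation}
The observed abundance fixes $y_1^4h/m^2$, up to a logarithmic growth with $M_1$. The three benchmark points of Ref.~\cite{Liu}, with $M_1=0.65$, $1.58$ and $2.52$ TeV, give $1.15$, $1.16$ and $1.21~\text{TeV}^{-2}$. For TeV-scale dark matter we therefore use
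\begin{equation}\label{eq:relic}
y_1^4\,h(\xi)/m^2\ge1.15~\text{TeV}^{-2}.
\end{equation}

The box contains the same ratio $y_1^4/m^2$. With $B_\alpha=|y_{1\alpha}|^2/y_1^2$, its $N_1$ part satisfies
\begin{equation}\label{eq:thermal}
\re A^{\rm box}_{\alpha\alpha}\ge0.032\,\Big(\frac{\sqrt s}{3~\text{TeV}}\Big)^2B_\mu B_\alpha\,\frac Lh .
\end{equation}
With all three singlets, the same bound holds for $\re n^\dagger A^{\rm box}n$ after replacing $B_\alpha$ by $\omega$. For a heavy spectrum, $L/h$ tends to $12.7$, $2.8$ and $1.15$ at $M_1/m=0.25$, $0.5$ and $0.7$. Raising both masses thus leaves the thermal signal essentially unchanged, because the coupling must rise with them.

\section{Signatures at Muon Collider}\label{sec:MuC}

We select back-to-back lepton pairs from unpolarized beams, with $0\le\cos\theta\le0.9$ for the negative lepton, i.e., $0.05\le z\le0.5$. A bar denotes the average over this range with weight $(1-z)^2$. The weight integrates to $W=0.2441$, and $\bar z=0.23$. Since $L$ is convex in $z$, its average is at least its value at $\bar z$. From now on, $L$ means $L(\xi,\hat s,0.23)$.

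A uniform form of the bound is useful. Jensen's inequality gives $\gamma(x)\ge\frac16[(3+2x)/5]^{-2}$. Together with $z\hat s\le1$, $\kappa\le25/21$ and $\mathcal E\le\frac23(1-\xi)/(1+\xi)^2$, this yields
\begin{equation}\label{eq:uniform}
L\ge\frac{1-\xi}{12}\Big[\Big(\frac23+\frac{2\xi}5\Big)^{-2}-(1+\xi)^{-2}\Big]+(0.0019+0.0108\,\xi)\hat s\ \ge\ \frac{\hat s}{80}.
\end{equation}
In the last step, the square bracket decreases with $\xi$ and stays above $0.6$. The signal therefore survives even at $M_1=m$, where the contact box vanishes.

The background is the tree-level Standard Model (SM) pair production. We assume that the lepton charges are measured and neglect reducible backgrounds. In Sections \ref{sec:mumu} and \ref{sec:tautau} we neglect $N_{2,3}$, as is done for the mass reach in Ref.~\cite{Liu}. They are restored in Section \ref{sec:LFV}. Errors are statistical unless stated otherwise.

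\subsection{$\mu^+\mu^-$ Signature}\label{sec:mumu}

The dimuon cross-section is
\begin{equation}
16\pi s\frac{d\sigma}{dz}=(1-z)^2\Big|a_L\frac{1-z}z+A_{\mu\mu}\Big|^2+a_R^2\frac{(1-z)^4}{z^2}+\frac{a_R^2}2\Big[z^2\big(1+F_{\mu\mu}(s)\big)^2+\frac{\big(1+F_{\mu\mu}(t)\big)^2}{z^2}\Big].
\end{equation}
We weight each event by $z/(1-z)$ and sum the weights. Let $N=\varepsilon\mathcal L/16\pi s$, where $\mathcal L$ is the luminosity and we take a pair efficiency $\varepsilon=0.8$. In the SM, the sum has mean $0.0696N$ and variance $0.0165N$.

All terms quadratic in the loops are positive. By Equation \eqref{eq:phi}, the linear $F_{\mu\mu}(t)$ term in the last bracket is equivalent to lowering $\bar A_{\mu\mu}$ by at most $1.12\,a_L|y_{1\mu}|^2\hat s/(18\cdot16\pi^2)$. Adding Equation \eqref{eq:vert}, all vertex terms together lower it by at most $(\frac2{10}+\frac{3.12}{18})a_L|y_{1\mu}|^2\hat s/16\pi^2$. The excess is therefore at least $2a_LWNA_\mu$, and the significance is
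\begin{equation}\label{eq:Zmu}
Z_{\mu\mu}\ge0.525\sqrt N\,A_\mu,\qquad A_\mu=\hat s\Big[\frac{|y_{1\mu}|^4L}{32\pi^2}-3.3\times10^{-4}|y_{1\mu}|^2\Big].
\end{equation}

\begin{table}[t]
\centering\renewcommand\arraystretch{1.2}
\begin{tabular}{c|cccc|c}
\hline\hline
$M_1/m$&$m=7$ TeV&10 TeV&14 TeV&20 TeV&$5\sigma$ reach in $m$\\\hline
$\to0$&13.2 (0.182)&12.4 (0.324)&12.5 (0.619)&7.9 (0.792)&26 TeV\\
0.25&11.4 (0.161)&9.1 (0.245)&9.1 (0.458)&5.6 (0.569)&21 TeV\\
0.5&8.4 (0.125)&8.4 (0.228)&5.8 (0.300)&2.9 (0.302)&15 TeV\\
0.7&5.9 (0.096)&5.8 (0.166)&2.8 (0.157)&1.3 (0.150)&10.6 TeV\\
0.9&5.6 (0.093)&2.2 (0.078)&0.7 (0.061)&0.2 (0.050)&7.5 TeV\\
\hline\hline
\end{tabular}
\caption{Lower bounds on $Z_{\mu\mu}$, with $L$ in parentheses, for $|y_{1\mu}|=2$ at the 14 TeV MuC with $20~\text{ab}^{-1}$. The dimuon search with missing energy reaches 7.2 TeV \cite{Liu}.}\label{tab:14}
\end{table}

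Table \ref{tab:14} shows the result at 14 TeV, where $N=6.3\times10^5$. The dimuon reach of Ref.~\cite{Liu} is extended by a factor of 3.6 for light $N_1$, and by a factor of 2 for $M_1=m/2$. The reaches in the last three rows include points with $M_1\simeq6.8$--$7.5$ TeV, well beyond the mono-photon limit. As in Ref.~\cite{Liu}, this comparison holds the couplings fixed and does not impose the relic density.

We now impose it, and consider the thermal region of Ref.~\cite{Liu}, with $|y_{1e}|\le0.1$ and $|y_{1\mu}|,|y_{1\tau}|\le3$. Equation \eqref{eq:relic} gives $y_1^2\ge3.033\,m/\text{TeV}$. Hence $m\le5.94$ TeV and $|y_{1\mu}|^2\ge3.033\,m/\text{TeV}-9.01$. A 10 TeV MuC cannot pair produce the scalars with $m\ge5$ TeV. For all of these, the last inequality implies $|y_{1\mu}|^2\hat s\ge24.6$. With $10~\text{ab}^{-1}$, Equations \eqref{eq:uniform} and \eqref{eq:Zmu} then give
\begin{equation}
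A_\mu\ge\frac{24.6^2}{2560\pi^2}-24.6\times3.3\times10^{-4}=0.0158,\qquad Z_{\mu\mu}\ge6.5,
\end{equation}
for every $M_1$. The heavy end of the thermal region is thus accessible without a 14 TeV machine.

\subsection{$\tau^+\tau^-$ Signature}\label{sec:tautau}

In the ditau channel the interference is destructive:
\begin{equation}
16\pi s\frac{d\sigma}{dz}=(1-z)^2\big(|a_L-A_{\tau\tau}|^2+a_R^2\big)+\frac{a_R^2z^2}4\sum_{\alpha=\mu,\tau}\big(1+F_{\alpha\alpha}(s)\big)^2 .
\end{equation}
The accepted SM cross-section is $\sigma^{\rm SM}_{\tau\tau}=0.00898/16\pi s$. We use this channel only for $\sqrt s\le2M_1$, where the amplitude is real. Bounding the vertex terms as before, the fractional deficit is at least
\begin{equation}\label{eq:deficit}
7.5\,A_\tau\Big(1-\frac{A_\tau}{2a_L}\Big),\qquad A_\tau=\hat s\Big[\frac{|y_{1\mu}y_{1\tau}|^2L}{32\pi^2}-10^{-4}y_1^2\Big],
\end{equation}
where the angular variation of $L$ is neglected in the small quadratic term. The rate would return to its SM value at $A_{\tau\tau}=2a_L=0.28$, but this is not reached. For $\sqrt s\le2M_1$, each $D$ in Equation \eqref{eq:B} is at most $M_1^{-2}\int dx\,(1-4p)^{-2}=1/2M_1^2$. This gives $A_{\tau\tau}<0.21$ at the points considered below.

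\begin{table}[t]
\centering\renewcommand\arraystretch{1.2}
\begin{tabular}{l|cc}
\hline\hline
&BP-2&BP-3\\\hline
$(M_1,\ M_{\eta^\pm})$ in TeV&(1.579, 2.647)&(2.521, 4.371)\\
$(|y_{1\mu}|,\ |y_{1\tau}|)$&(1.99, 2.08)&(2.31, 2.95)\\
$L$&0.224&0.236\\
$(A_\mu,\ A_\tau)$&(0.0126, 0.0146)&(0.0092, 0.0157)\\
Ditau deficit&10.4\%&11.1\%\\\hline
$Z_{\mu\mu}$&5.5&4.0\\
$Z_{\tau\tau}$, pair efficiency 0.16&3.6&3.9\\
Combined&6.6&5.6\\\hline
$Z_{\tau\tau}$, pair efficiency 0.5, 1\% systematic error&5.5&5.9\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the signals of the two heavy benchmark points of Ref.~\cite{Liu} at a 3 TeV MuC with $1~\text{ab}^{-1}$. The SM gives 7730 accepted tau pairs before tagging.}\label{tab:3}
\end{table}

Table \ref{tab:3} applies these results at $\sqrt s=3$ TeV. Neither benchmark point allows any $Z_2$-odd particle to be produced at this energy, so all three signals of Ref.~\cite{Liu} vanish. With the tagging efficiency of 0.4 per tau used there, both points nevertheless exceed $5\sigma$ after combining the two channels. Their ditau deficits are nearly equal despite the different masses, as expected from Equation \eqref{eq:thermal}.

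The ditau deficit is large enough to tolerate systematic errors. The last row of Table \ref{tab:3} adds a 1\% error on the SM rate and takes a pair efficiency of 0.5, below the 0.64 assumed in Ref.~\cite{Buttazzo}. This channel alone then exceeds $5\sigma$. At 14 TeV with $20~\text{ab}^{-1}$, the same assumptions give $5.2\sigma$ for $y_{1\mu}=y_{1\tau}=2$ and $(M_1,m)=(7,14)$ TeV.

\subsection{Different-flavor Signature}\label{sec:LFV}

When $N_{2,3}$ are included, they can move the signal between channels. Let $\sigma_{\rm LFV}$ be the accepted cross-section summed over $\alpha\ne\beta$. Then $16\pi s\,\sigma_{\rm LFV}\ge W\sum_{\alpha\ne\beta}|\bar A_{\alpha\beta}|^2$. We split $n^\dagger\bar An$ into diagonal and off-diagonal parts, and apply the Cauchy--Schwarz inequality with $\sum_{\alpha\ne\beta}|n_\alpha n_\beta|^2\le2/3$. Under the conditions of Equation \eqref{eq:nocancel}, this gives
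\begin{equation}\label{eq:sum}
\max_\alpha\re\bar A_{\alpha\alpha}+0.157\sqrt{\sigma_{\rm LFV}/\sigma^{\rm SM}_{\tau\tau}}\ \ge\ A_{\min}.
\end{equation}
Cancelling the same-flavor amplitudes therefore forces flavor-violating events.

For example, take $y_{1\mu}=y_{1\tau}=2$, light $N_1$, $\omega=1/2$ and $m=\sqrt s=14$ TeV, so that $A_{\min}=0.030$. One possibility is that some $\re\bar A_{\alpha\alpha}$ exceeds $0.012$, the size needed for $5\sigma$ in the dimuon channel. Otherwise $\sigma_{\rm LFV}\ge0.013\,\sigma^{\rm SM}_{\tau\tau}$, which is about 90 events in $20~\text{ab}^{-1}$ before tagging. The backgrounds to such events are studied in Refs.~\cite{Smasher,Dutta}, and we do not assign them a significance here. For BP-2 and BP-3 at 3 TeV with $\omega=1/2$, we find $A_{\min}=0.013$ and $0.012$. If this is spread over several channels, $1~\text{ab}^{-1}$ need not give $5\sigma$.

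\section{Conclusion}\label{sec:end}

The Yukawa couplings that set the relic density of Scotogenic fermion dark matter also modify lepton pair production. We have bounded the one-loop effect from below for all dark matter masses and all energies up to the scalar pair threshold. We have also shown that one flavor combination is protected against the heavier singlets, with a strength controlled by the light neutrino masses.

With $N_{2,3}$ neglected, the dimuon reach at 14 TeV rises from 7.2 TeV to 26 TeV for light dark matter. A 10 TeV MuC gives more than $6\sigma$ throughout the part of the thermal region that it cannot pair produce. The two heavy benchmark points of Ref.~\cite{Liu} give $5\sigma$ at 3 TeV.

The amplitude bounds are proved at one loop, while the significances are parton-level projections. A $5\sigma$ dimuon excess is a 1.2\% effect, so it requires control of the SM rate at the per-mille level. The ditau results need only percent accuracy. Electroweak corrections, which are large at these energies \cite{Chen}, and two-loop Yukawa corrections are not included. Halving the event rates would lower the light-$N_1$ reach by about 20\%. The method does not cover small $|y_{1\mu}|$, and the lower bound on $\omega$ vanishes for a massless lightest neutrino. Direct production remains necessary to identify the new particles and measure their masses.

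\begin{thebibliography}{99}
\bibitem{Ma} E.~Ma, \emph{Verifiable radiative seesaw mechanism of neutrino mass and dark matter}, Phys. Rev. D 73 (2006) 077301 [hep-ph/0601225].
\bibitem{Kubo} J.~Kubo, E.~Ma and D.~Suematsu, \emph{Cold dark matter, radiative neutrino mass, $\mu\to e\gamma$, and neutrinoless double beta decay}, Phys. Lett. B 642 (2006) 18 [hep-ph/0604114].
\bibitem{Toma} T.~Toma and A.~Vicente, \emph{Lepton flavor violation in the Scotogenic model}, JHEP 01 (2014) 160 [arXiv:1312.2840].
\bibitem{Vicente} A.~Vicente and C.~E.~Yaguna, \emph{Probing the scotogenic model with lepton flavor violating processes}, JHEP 02 (2015) 144 [arXiv:1412.2545].
\bibitem{Liu} J.~Liu, Z.-L.~Han, Y.~Jin and H.~Li, \emph{Unraveling the Scotogenic model at muon collider}, arXiv:2207.07382.
\bibitem{Jueid} A.~Jueid and S.~Nasri, \emph{Lepton portal dark matter at muon colliders: Total rates and generic features for phenomenologically viable scenarios}, arXiv:2301.12524.
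\bibitem{Asadi} P.~Asadi, S.~Homiller, A.~Radick and T.-T.~Yu, \emph{Fermion-portal dark matter at a high-energy muon collider}, arXiv:2412.14235.
\bibitem{Mondal} N.~Mondal, D.~Pradhan, A.~Sarkar, B.~Bhattacherjee and S.~Bhattacharya, \emph{Vanilla Scotogenic model at the future muon collider}, arXiv:2609.17530.
\bibitem{Boukidi} M.~Boukidi, C.~Ramos and R.~Ruiz, \emph{Precise QCD predictions for the Scotogenic model at colliders}, arXiv:2609.26876.
\bibitem{Chun} E.~J.~Chun, S.~Mandal, A.~Roy and C.~Sen, \emph{Scotogenic dark matter under kination: Muon collider signatures}, arXiv:2612.44711.
\bibitem{FW} A.~Freitas and S.~Westhoff, \emph{Leptophilic dark matter in lepton interactions at LEP and ILC}, arXiv:1408.1959.
\bibitem{Cepedello} R.~Cepedello, F.~Esser, M.~Hirsch and V.~Sanz, \emph{SMEFT goes dark: Dark matter models for four-fermion operators}, arXiv:2302.03485.
\bibitem{Biondini} S.~Biondini, C.~M.~Bolloni, O.~Panella and L.~Tiberi, \emph{Probing leptophilic scalar dark matter with SMEFT and direct detection}, arXiv:2610.26512.
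\bibitem{Liao} Y.~Liao and X.-D.~Ma, \emph{One-loop matching of Scotogenic model onto Standard Model effective field theory up to dimension 7}, arXiv:2210.04270.
\bibitem{Smasher} H.~Al~Ali et al., \emph{The muon smasher's guide}, Rept. Prog. Phys. 85 (2022) 084201 [arXiv:2103.14043].
\bibitem{Glioti} A.~Glioti, D.~Marzocca and A.~Wulzer, \emph{Flavor physics at high-energy muon colliders}, arXiv:2509.08132.
\bibitem{Dutta} S.~Dutta, P.~Unnikrishnan and Yashasvi, \emph{Probing lepton-flavor-violating four-lepton operators at a muon collider}, arXiv:2607.26020.
\bibitem{Casas} J.~A.~Casas and A.~Ibarra, \emph{Oscillating neutrinos and $\mu\to e,\gamma$}, Nucl. Phys. B 618 (2001) 171 [hep-ph/0103065].
\bibitem{Buttazzo} D.~Buttazzo, G.~Levati, Y.~Ma, F.~Maltoni, P.~Paradisi and Z.~Wang, \emph{Probing $\tau$ lepton dipole moments at multi-TeV muon colliders}, arXiv:2611.21813.
\bibitem{Chen} S.~Chen, A.~Glioti, R.~Rattazzi, L.~Ricci and A.~Wulzer, \emph{Learning from radiation at a very high energy lepton collider}, arXiv:2202.10509.
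\end{thebibliography}

\end{document}
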